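\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{con}{Construction}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ex}{ex}

\title{\bf The maximum sum of sizes of non-trivial cross-$t$-intersecting families of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ and $\cG$ be cross-$t$-intersecting families of $k$-subsets and $\ell$-subsets of an $n$-set, each having fewer than $t$ common elements. The maximum of $|\cF|+|\cG|$ is known for $t=1$ by work of Frankl and Tokushige and of Frankl. We treat every $t\ge2$. For $\ell\ge k$ and $n\ge\min\{k+\ell,2\ell-t+1\}$, and in particular for all admissible $n$ when $k=\ell$, the maximum is attained when one family is a simplex or consists of two sets sharing $t-1$ elements. Other families can do better for the remaining $n$. There we show that the maximum is attained by a simplex or by one of an explicit list of families indexed by integer partitions.
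\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado theorem \cite{EKR} says that, for large $n$, the members of a largest $t$-intersecting family of $k$-subsets of $[n]=\{1,\dots,n\}$ have $t$ elements in common. The largest families without this property were found by Hilton and Milner \cite{HM} for $t=1$, by Frankl \cite{F78} for large $n$, and by Ahlswede and Khachatrian \cite{AK} for all $n$. This paper concerns the corresponding question for two families.

Families $\cF\subseteq\binom{[n]}k$ and $\cG\subseteq\binom{[n]}\ell$ are \emph{cross-$t$-intersecting} if every member of $\cF$ meets every member of $\cG$ in at least $t$ elements. For non-empty families, the maximum of $|\cF|+|\cG|$ was determined in \cite{HM,FT92} for $t=1$, and by Wang and Zhang \cite{WZ} for general $t$. It is attained when one family is a single set. Call a family \emph{non-trivial} if it is non-empty and its members have fewer than $t$ common elements. Let $\ex(n,k,\ell,t)$ be the maximum of $|\cF|+|\cG|$ when both families are non-trivial.

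For $t=1$, Frankl and Tokushige \cite{FT98} and Frankl \cite{F24} showed that it is best to let one family consist of two disjoint sets. Liu, Wang and Yao \cite{LWY} solved the analogous problem for vector spaces and all $t$, under lower bounds on the dimension, and recorded the problem for sets with $t\ge2$ as open. Recent related work treats the product \cite{WL,WuZ} and the minimum \cite{WL} of the two sizes, and the sum for three or more families when $t=1$ \cite{Z}.

We determine $\ex(n,k,\ell,t)$ for $t\ge2$. There are no non-trivial pairs if $\min\{k,\ell\}\le t$, and the intersection condition is void if $n\le k+\ell-t$. So we assume throughout that
\begin{equation}\label{standing}
t\ge2,\qquad \min\{k,\ell\}\ge t+1,\qquad n\ge k+\ell-t+1 .
\end{equation}
For $\cF\subseteq\binom{[n]}k$, write
\[
\cT(\cF)=\Big\{G\in\tbinom{[n]}\ell:|G\cap F|\ge t\text{ for all }F\in\cF\Big\},\qquad
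\sigma(\cF)=|\cF|+|\cT(\cF)|.
\]

\begin{con}\label{c1}
Let $n\ge2k-t+1$, and let $\cF$ consist of two $k$-sets sharing exactly $t-1$ elements. Then $\sigma(\cF)$ equals
\[
p(k,\ell)=2+\sum_{i=0}^{t-1}\ \sum_{x,y\ge t-i}\binom{t-1}i\binom{k-t+1}x\binom{k-t+1}y\binom{n-2k+t-1}{\ell-i-x-y}.
\]
For $n<2k-t+1$, put $p(k,\ell)=0$.
\end{con}

\begin{con}\label{c2}
A \emph{simplex} is a family $\cF=\binom Ck$ with $|C|=k+1$. Here $\sigma(\cF)$ equals
\[
m(k,\ell)=k+1+\sum_{i\ge t+1}\binom{k+1}i\binom{n-k-1}{\ell-i}.
\]
\end{con}

\begin{con}\label{c3}
Let $1\le h_1\le\dots\le h_s\le n-k$ have sum $k-t+1$. Partition a $k$-set $A$ into $T,D_1,\dots,D_s$ with $|T|=t-1$ and $|D_i|=h_i$. Write $[n]\setminus A=\{z_1,\dots,z_{n-k}\}$ and
\[
B_i=(A\setminus D_i)\cup\{z_1,\dots,z_{h_i}\}.
\]
We call $\cF=\{A,B_1,\dots,B_s\}$ a \emph{caterpillar} of type $(h_1,\dots,h_s)$. Construction \ref{c1} is the case $s=1$.
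\end{con}

In each construction $\cF$ and $\cT(\cF)$ are non-trivial. This is clear for a simplex. For a caterpillar, $\cT(\cF)$ contains all $\ell$-supersets of $T\cup\{y,z_1\}$ for $y\in A\setminus T$. It also contains those of $T\cup\{y,y'\}$, where $y\in D_1$, and $y'\in D_2$ if $s\ge2$ while $y'=z_2$ if $s=1$. So its common elements all lie in $T$. Each construction can also be used with $k$ and $\ell$ interchanged.

\begin{thm}\label{main}
Assume \eqref{standing}. If $\ell\ge k$ and $n\ge\min\{k+\ell,\,2\ell-t+1\}$, then
\[
\ex(n,k,\ell,t)=\max\{p(k,\ell),\ p(\ell,k),\ m(k,\ell),\ m(\ell,k)\}.
\]
In particular, $\ex(n,k,k,t)=\max\{p(k,k),m(k,k)\}$ for every $n\ge2k-t+1$.
\end{thm}

\begin{thm}\label{all}
For all parameters satisfying \eqref{standing}, $\ex(n,k,\ell,t)$ is attained by a pair in which one of the two families is a simplex or a caterpillar.
\end{thm}

Theorem \ref{main} leaves out at most $t-1$ values of $n$, and its formula can fail for $n=k+\ell-1$. Constructions \ref{c1} and \ref{c2} are both needed for every $t\ge2$. These facts are shown in Section \ref{s4}.

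The proof starts from Frankl's ``shifting ad extremis'' \cite{F24}, and it handles shifted pairs by a union and intersection argument in the style of \cite{WZ}. The main work lies in the case where shifting gets stuck. We show that one family is then described by a forest, rearrange the forest into a caterpillar, and bound the value of a caterpillar by a sum over its parts.

Section \ref{s2} contains the tools, including the estimates for caterpillars and forests. Both theorems are proved in Section \ref{s3}. Section \ref{s4} compares the constructions, and Section \ref{s5} proves three numerical lemmas.

\section{Preliminaries}\label{s2}

No order between $k$ and $\ell$ is assumed unless stated. We write $\cap\cF$ for the intersection of the members of $\cF$, and
\[
b=k-t+1,\quad c=\ell-t+1,\quad r=n-k,\quad N=n-t-1=r+b-2,\quad m_0=m(k,\ell)-k-1 .
\]
Thus $b\ge2$ and $r\ge c\ge2$. For a $k$-set $F$ and an $\ell$-set $G$,
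\begin{equation}\label{comp}
|G\cap F|\ge t\iff |G\cap([n]\setminus F)|\le c-1 .
\end{equation}
A pair of non-trivial cross-$t$-intersecting families is \emph{optimal} if it attains $\ex(n,k,\ell,t)$. Neither family of an optimal pair can be enlarged, so $\cG=\cT(\cF)$.

\begin{thm}[\cite{F24,FT98}]\label{t1}
Let $y\ge x\ge2$ and $v\ge x+y$. If $\cA\subseteq\binom{[v]}x$ and $\cB\subseteq\binom{[v]}y$ are non-empty and cross-$1$-intersecting with $\cap\cA=\cap\cB=\emptyset$, then
\[
|\cA|+|\cB|\le\binom vy-2\binom{v-x}y+\binom{v-2x}y+2 .
\]
\end{thm}

For $v>x+y$ this is Theorem 4.1 in the arXiv version of \cite{F24}. For $v=x+y$ the bound is $\binom vy$ and follows by taking complements.

We also use Sperner's inequality \cite{S}: if $\cA\subseteq\binom{[v]}y$ and $x\le y$, then at least $|\cA|\binom vx/\binom vy$ sets of size $x$ lie in a member of $\cA$.

For $i<j$, the shift $S_{ij}$ replaces $j$ by $i$ in each member containing $j$ but not $i$, unless the resulting set is already present. It preserves sizes, and it preserves the cross-$t$-intersecting property when applied to both families \cite{F87}. A family fixed by all shifts is \emph{shifted}. Directly from the definition,
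\begin{equation}\label{shift}
|{\cap S_{ij}(\cF)}|\le|{\cap\cF}|+1,\quad\text{and}\quad
\cap S_{ij}(\cF)=\cap\cF\ \text{ if some member of $\cF$ misses }\{i,j\}.
\end{equation}

\begin{lem}\label{closure}
Let $(\cF,\cG)$ be optimal and $|C|=k+1$. If $\cF\cap\binom Ck$ is non-trivial, then $\binom Ck\subseteq\cF$.
\end{lem}
\begin{proof}
If $G\in\cG$ had $|G\cap C|\le t$, then $G\cap C$ would be a $t$-set lying in every member of $\cF\cap\binom Ck$. So $|G\cap C|\ge t+1$ for all $G\in\cG$, and the maximality of $\cF$ gives the result.
\end{proof}

A \emph{prefix family} is a family of the form $\{X\subseteq[h]:|X\cap[j]|\le a_j\text{ for all }j\in[h]\}$, with integers $a_j$.

\begin{lem}\label{fkg}
Let $\cW=\{X\subseteq[h]:|X|\le w\}$, and let $\cA,\cB\subseteq\cW$ be prefix families. For each $u$, there are at least as many pairs $(X,X')$ with $|X|+|X'|=u$ in $(\cA\cap\cB)\times\cW$ as in $\cA\times\cB$.
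\end{lem}
\begin{proof}
Let $\alpha_x,\beta_x,\eta_x$ be the densities of $\cA,\cB,\cA\cap\cB$ in $\binom{[h]}x$. Order $\binom{[h]}x$ by comparing the vectors $(|X\cap[j]|)_j$ coordinatewise. This is a distributive lattice in which prefix families are down-sets. By the FKG inequality \cite{FKG}, down-sets of a finite distributive lattice are positively correlated under the uniform measure. Hence $\eta_x\ge\alpha_x\beta_x$.

Prefix families are closed under taking subsets, so $\alpha_x$ and $\beta_x$ are non-increasing by Sperner's inequality. Therefore
\[
\alpha_x\beta_{x'}+\alpha_{x'}\beta_x\le\alpha_x\beta_x+\alpha_{x'}\beta_{x'}\le\eta_x+\eta_{x'} .
\]
Multiply by $\binom hx\binom h{x'}$ and sum over $0\le x,x'\le\min\{w,h\}$ with $x+x'=u$.
\end{proof}

We now introduce the function that measures one part of a caterpillar. For $1\le h\le r$, take a $k$-set $B$, a $t$-set $T^+\subseteq B$, and an $h$-set $D$ disjoint from $B$. Put
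\[
\cR^*=\Big\{G\in\tbinom{[n]}\ell:|G\cap B|<t,\ |G\cap(T^+\cup D)|>t\Big\},
\]
\begin{equation}\label{deff}
f(h)=\sum_{G\in\cR^*}\omega(G),\qquad
\omega(G)=\begin{cases}|G\cap D|/t-1&\text{if }|G\cap B|=t-1,\\ -1&\text{if }|G\cap B|<t-1.\end{cases}
\end{equation}
The value $f(h)$ does not depend on the choices made. We have $f(1)=0$, because $\cR^*$ is empty for $h=1$.

\begin{prop}\label{cat}
A caterpillar $\cC$ of type $(h_1,\dots,h_s)$ satisfies
\[
\sigma(\cC)\le m_0+1+\sum_{i=1}^s\big(f(h_i)+1\big),
\]
with equality if $s=1$.
\end{prop}
\begin{proof}
Use the notation of Construction \ref{c3}, and put $C=A\cup\{z_1\}$ and $T^+=T\cup\{z_1\}$. There are $m_0$ sets $G\in\binom{[n]}\ell$ with $|G\cap C|>t$. Let $\cR_i$ consist of those for which $i$ is the largest index with $|G\cap B_i|<t$. Let
\[
\cS=\Big\{G\in\tbinom{[n]}\ell:|G\cap C|=t,\ |G\cap B_j|\ge t\text{ for all }j\Big\},\qquad
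\cS_0=\{G\in\cS:z_1\notin G\}.
\]
Then
\begin{equation}\label{count}
|\cT(\cC)|=m_0+|\cS_0|-\sum_i|\cR_i| .
\end{equation}
The $t$-set $T^+$ lies in $C$ and in every $B_j$, so $\cS$ is invariant under permutations of $T^+$. Consequently
\begin{equation}\label{sym}
t|\cS_0|=\sum_{G\in\cS}|T^+\setminus G|=\sum_i\sum_{G\in\cS}|G\cap D_i| .
\end{equation}

For $y\in D_i$, choose an involution $\pi$ of $[n]$ that exchanges $D_i\setminus\{y\}$ with $\{z_2,\dots,z_{h_i}\}$ and fixes all other elements. Then
\[
\pi(B_i)=C\setminus\{y\},\qquad\pi(C)=B_i\cup\{y\},\qquad\pi(B_j)=B_j\quad(j>i).
\]
The last equality holds because $h_j\ge h_i$. Hence $\pi$ maps $\{G\in\cS:y\in G\}$ injectively into
\[
\{G\in\cR_i:y\in G,\ |G\cap B_i|=t-1\},
\]
and this map is onto if $s=1$. Let $\omega_i$ and $\cR_i^*$ be as in \eqref{deff} for $(B,D)=(B_i,D_i)$. Summing over $y$ and using \eqref{count} and \eqref{sym}, we obtain
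\[
|\cT(\cC)|\le m_0+\sum_i\sum_{G\in\cR_i}\omega_i(G).
\]
Since $T^+\cup D_i\subseteq B_j$ for $j\ne i$, we have $\cR_i^*\subseteq\cR_i$, with equality if $s=1$. Each $G\in\cR_i\setminus\cR_i^*$ has $|G\cap D_i|\le t$, so $\omega_i(G)\le0$. Thus the inner sum is at most $f(h_i)$. Finally, $|\cC|=s+1$.
\end{proof}

A \emph{forest} is a finite partial order in which $\{y:y\succeq x\}$ is a chain for every $x$. The size of this chain is the \emph{level} of $x$. The elements covered by $x$ are its \emph{children}, and minimal elements are \emph{leaves}. Let $|T|=t-1$, and take a forest on $[n]\setminus T$ whose leaves all have level $r$. The complements in $[n]$ of its maximal chains form a $k$-uniform family, which we call a \emph{forest family}.

\begin{prop}\label{forest}
Let $\cE$ be a forest family whose forest has $e$ more elements at level $r$ than at level $r-1$. Then $\sigma(\cE)\le\sigma(\cC)$ for some caterpillar $\cC$ in whose type exactly $e$ entries equal $1$.
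\end{prop}
\begin{proof}
Fix a maximal chain $K$. Suppose that some element outside $K$ has at least two children, and take a maximal chain $K'$ through it. Write
\[
K\setminus K'=\{v_1\succ\dots\succ v_h\},\qquad K'\setminus K=\{v'_1\succ\dots\succ v'_h\}.
\]
For each $j<h$, move every child of $v'_j$ other than $v'_{j+1}$, together with everything below it, so that it becomes a child of $v_j$. All levels and leaves are preserved.

We claim that $|\cT(\cE)|$ does not decrease. Fix the part of an $\ell$-set $G$ outside $K\triangle K'$, and encode the rest by $X=\{j:v_j\in G\}$ and $X'=\{j:v'_j\in G\}$. Then $|X|+|X'|$ is fixed. By \eqref{comp}, each maximal chain imposes one condition.
\begin{itemize}
\item A chain missing $K\triangle K'$ is unchanged, and its condition does not involve $X$ or $X'$.
\item The chains $K$ and $K'$ require $|X|\le w$ and $|X'|\le w$, where $w=c-1-|G\cap K\cap K'|$.
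\item Any other chain bounds some $|X\cap[j]|$ or some $|X'\cap[j]|$ from above. The operation turns each such bound on $X'$ into the same bound on $X$.
\end{itemize}
So a condition $(X,X')\in\cA\times\cB$, with prefix families $\cA,\cB\subseteq\cW$, is replaced by $(X,X')\in(\cA\cap\cB)\times\cW$. Lemma \ref{fkg} proves the claim.

The operation reduces the number of elements outside $K$ with at least two children, so we may repeat it until there are none. The elements outside $K$ then form disjoint chains $D_1,\dots,D_s$, and the maximal chain through $D_i$ consists of $D_i$ and the top $r-|D_i|$ elements of $K$. This gives a caterpillar with $A=[n]\setminus K$, where $z_1,z_2,\dots$ list $K$ from the bottom. Comparing levels $r$ and $r-1$ shows that exactly $e$ of the $D_i$ have size $1$.
\end{proof}

\section{Proof of the main results}\label{s3}

\subsection{Reduction to forests}

\begin{prop}\label{reduce}
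Suppose that $\ex(n,k,\ell,t)$ is none of $p(k,\ell)$, $p(\ell,k)$, $m(k,\ell)$, $m(\ell,k)$. Then, after possibly interchanging $k$ and $\ell$, there is an optimal pair $(\cF,\cG)$ with the following properties. The set $T=\cap\cF$ has size $t-1$, and there is a forest on $V=[n]\setminus T$, in which $i\prec j$ implies $i<j$, such that:
\begin{itemize}
\item[\rm(a)] the complement of each member of $\cF$ is a chain, and each leaf has level at least $r$;
\item[\rm(b)] if $y$ has level $r-1$ and $x\prec y$, then $\{x\}\cup\{u:u\succeq y\}$ is the complement of a member of $\cF$;
\item[\rm(c)] at least two elements have level $r-1$.
\end{itemize}
\end{prop}
\begin{proof}
Begin with $k\le\ell$. Choose an optimal pair with $|\cF|$ minimum and, subject to this, with the sum of all elements of all members of both families minimum.

\medskip\noindent\textbf{Case 1.} Both families are shifted.

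Suppose that a permutation $\pi$ preserves a non-trivial subfamily of $\cF$ and a non-trivial subfamily of $\cG$. Then
\[
(\cF\cap\pi\cF,\ \cG\cup\pi\cG)\quad\text{and}\quad(\cF\cup\pi\cF,\ \cG\cap\pi\cG)
\]
are non-trivial cross-$t$-intersecting pairs whose sizes add up to $2\ex(n,k,\ell,t)$. Both are therefore optimal. The minimality of $|\cF|$ gives $\pi\cF=\cF$, and hence $\pi\cG=\cG$. We apply this observation to the transpositions $\pi_i=(i\ \ i+1)$.

Some member of $\cF$ does not contain $[t]$. As $\cF$ is shifted, it contains $[k+1]\setminus\{x\}$ for $t\le x\le k+1$. Lemma \ref{closure} gives $\binom{[k+1]}k\subseteq\cF$, and likewise $\binom{[\ell+1]}\ell\subseteq\cG$. So $\pi_i$ preserves both families for $i\notin\{k+1,\ell+1\}$.

By hypothesis neither family is a simplex. Thus $\cF$ has a member not contained in $[k+1]$, and so contains $[k-1]\cup\{k+2\}$. Since $\cF$ is invariant under permutations of $[k+1]$, it contains $\binom{[k+2]}k$. If $k<\ell$, the observation now applies to $\pi_{k+1}$. So $\cG$ is in any case invariant under permutations of $[\ell+1]$, and the same argument gives $\binom{[\ell+2]}\ell\subseteq\cG$.

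Finally, $\pi_{\ell+1}$ preserves $\binom{[\ell+2]}\ell$ and one of $\binom{[k+1]}k$, $\binom{[k+2]}k$. Hence every $\pi_i$ preserves both families, so $\cF=\binom{[n]}k$ and $\cG=\binom{[n]}\ell$. This contradicts $n>k+\ell-t$.

\medskip\noindent\textbf{Case 2.} Some shift changes the pair.

By the choice of the pair, this shift destroys the non-triviality of one family. Rename that family $\cF$, and drop the assumption $k\le\ell$. By \eqref{shift}, $T=\cap\cF$ has size $t-1$.

Suppose that all members of $\cG$ contain $T$. Delete $T$ from all sets and apply Theorem \ref{t1} on $V$. Its bound counts two disjoint sets together with the sets meeting both. Adding $T$ back to these shows that $|\cF|+|\cG|\le\max\{p(k,\ell),p(\ell,k)\}$, contrary to the hypothesis.

So there are $G\in\cG$ and $\tau\in T\setminus G$. For each $x\in G$, the set $(G\setminus\{x\})\cup\{\tau\}$ lies in $\cT(\cF)=\cG$. Thus $\cap\cG=\emptyset$. Since $t\ge2$, \eqref{shift} shows that $\cG$ stays non-trivial under any single shift.

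Call the complements of the members of $\cF$ \emph{blocks}. They are $r$-sets whose union is $V$. Write $i\prec j$ if $i<j$ and some block contains both. In that case $S_{ij}(\cF)$ is non-trivial by \eqref{shift}, so $S_{ij}(\cF)=\cF$ by the choice of the pair. In other words,
\begin{equation}\label{up}
\text{if $i\prec j$ and a block $K$ contains $i$ but not $j$, then $(K\setminus\{i\})\cup\{j\}$ is a block.}
\end{equation}
In particular, if $i\prec j$, then any third element sharing a block with $i$ also shares one with $j$. It follows that $\prec$ is transitive and that the elements above any given element form a chain. So we have a forest. Blocks are chains of size $r$ covering $V$, which gives (a).

For (b), let $U=\{u:u\succeq y\}$, and take a block $K\ni x$ with the largest sum of elements. Suppose that $u\in U\setminus K$. Then $K$ contains some $v\notin U\cup\{x\}$. As $v$ is comparable with $x$, we have $v\prec y\preceq u$, and \eqref{up} contradicts the choice of $K$. Hence $K=U\cup\{x\}$.

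If $y$ were the only element of level $r-1$, the members given by (b) would form a non-trivial family inside the $(k+1)$-set $[n]\setminus U$. Lemma \ref{closure} would then give $\cap\cF=\emptyset$, although $|T|\ge1$. This proves (c).
\end{proof}

\subsection{Passing to a forest family}

In this subsection $\cF$ is as in Proposition \ref{reduce}. Let $Y$ be the set of elements of level $r-1$. For $y\in Y$ put $U_y=\{u:u\succeq y\}$ and $P_y=\{x:x\prec y\}$. The sets $P_y$ are non-empty and pairwise disjoint. Define
\[
\cE=\big\{[n]\setminus(U_y\cup\{x\}):y\in Y,\ x\in P_y\big\}\subseteq\cF,\qquad
e=\sum_{y\in Y}(|P_y|-1).
\]
Making all elements of $P_y$ children of $y$ shows that $\cE$ is a forest family, with $e$ as in Proposition \ref{forest}. Since $|Y|\ge2$, at least $r$ elements have level below $r$, and at least $e+2$ do not. As $|V|=r+b$, we get $e\le b-2$.

Call the complement of a member of $\cF\setminus\cE$ a \emph{deep block}. Each deep block lies in $U_y\cup P_y$ for a unique $y$, and has at least two elements in $P_y$. Let $L$ be the number of deep blocks and $L'=|\cT(\cE)\setminus\cT(\cF)|$. Then
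\begin{equation}\label{LL}
\sigma(\cF)=\sigma(\cE)+L-L' .
\end{equation}

\begin{lem}\label{deep}
{\rm(i)} If $k\le\ell$ or $n\le k+\ell$, then $L'\ge L$.

{\rm(ii)} If $k>\ell$, then $L'\ge3L\binom N{c-2}\big/\binom N{b-2}$.
\end{lem}
\begin{proof}
We first note that, for $y\in Y$, $w\in V\setminus(U_y\cup P_y)$ and an $\ell$-set $G$,
\begin{equation}\label{good}
G\subseteq T\cup U_y\cup P_y\cup\{w\}\ \text{ and }\ |G\cap U_y|\le c-2\quad\Longrightarrow\quad G\in\cT(\cE).
\end{equation}
Indeed, each set $U_{y'}\cup\{x\}$ with $x\in P_{y'}$ contains at most one element of $P_y\cup\{w\}$, so \eqref{comp} applies.

Fix $y\in Y$ and $x<x'$ in $P_y$, and consider the deep blocks whose two smallest elements are $x$ and $x'$. After deleting $x$ and $x'$, they are $(r-2)$-subsets of a set of size at most $r+e-2\le N-2$. Apply Sperner's inequality to these sets, put $x$ and $x'$ back, and sum over all $y,x,x'$. We obtain at least
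\[
L\binom{N-2}{c-2}\Big/\binom{N-2}{b-2}
\]
distinct $c$-sets $Q$, each lying in a deep block and having at least two elements in the corresponding $P_y$.

For each $y$ choose two elements $w_1,w_2\in V\setminus(U_y\cup P_y)$, which is possible since $|Y|\ge2$. Also fix $\tau\in T$. Each $Q$ yields three $\ell$-sets,
\[
Q\cup T,\qquad Q\cup(T\setminus\{\tau\})\cup\{w_1\},\qquad Q\cup(T\setminus\{\tau\})\cup\{w_2\}.
\]
They lie in $\cT(\cE)\setminus\cT(\cF)$ by \eqref{good} and \eqref{comp}. Each of them determines $y$, and then $Q$. Hence
\[
L'\ge3L\binom{N-2}{c-2}\Big/\binom{N-2}{b-2}.
\]
If $b\le c$, the ratio of binomial coefficients is at least $1$, because $b-2\le c-2\le(N-2)-(b-2)$. If $b>c$, it is at least $\binom N{c-2}/\binom N{b-2}$. This proves (ii), and (i) for $k\le\ell$.

Now let $n\le k+\ell$, so that $d=r-c$ satisfies $0\le d\le t-1$. For each $y\in Y$ fix
\begin{itemize}
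\item an element $w\in Y\setminus\{y\}$;
\item a set $J\subseteq U_y$ of size $d+1$ and an element $u\in J$;
\item an injection $\varphi:J\to T\cup\{w\}$ with $\varphi(u)=w$.
\end{itemize}
To a deep block $K\subseteq U_y\cup P_y$ assign the $\ell$-set
\[
G_K=\begin{cases}
(K\setminus J)\cup\varphi(K\cap J)\cup(T\setminus\varphi(J))&\text{if }J\not\subseteq K,\\
(K\setminus J)\cup\{u\}\cup T&\text{if }J\subseteq K.
\end{cases}
\]
In both cases $|G_K\cap K|\ge r-d=c$, so $G_K\notin\cT(\cF)$. In the first case $|G_K\cap U_y|\le|U_y\setminus J|=c-2$. In the second, $|G_K\cap U_y|=c-|K\cap P_y|\le c-2$. So $G_K\in\cT(\cE)$ by \eqref{good}.

The elements of $G_K$ of level at least $r$ determine $y$. The presence of $u$ distinguishes the two cases, and in each case $K$ can be read off from $G_K$. Thus $K\mapsto G_K$ is injective, and $L'\ge L$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{all}}

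\begin{proof}[Proof of Theorem \ref{main}]
Let $m^*$ be the largest of the four numbers in the theorem. The constructions give $\ex(n,k,\ell,t)\ge m^*$. Suppose that the inequality is strict, and take $\cF,\cE,e,L,L'$ as above. We show that $\sigma(\cF)\le m^*$, a contradiction. Since $k$ and $\ell$ may have been interchanged, the hypothesis now reads
\begin{equation}\label{hyp}
n\ge k+\ell\quad\text{or}\quad n\ge2\max\{k,\ell\}-t+1 .
\end{equation}

Put $h^*=\min\{b,r\}$ and
\[
\gamma=\max\Big\{1,\ \frac{f(h^*)+1}{h^*}\Big\}.
\]
Then $f(h)+1\le\gamma h$ for $1\le h\le h^*$. This is trivial if $f(h)\le0$, and otherwise follows from Lemma \ref{mono}. Let $(h_1,\dots,h_s)$ be the type of the caterpillar given by Proposition \ref{forest}. Since $f(1)=0$, Proposition \ref{cat} yields
\begin{equation}\label{Ebound}
\sigma(\cE)\le m_0+1+\sum_i\big(f(h_i)+1\big)\le m_0+1+e+(b-e)\gamma .
\end{equation}

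We claim that
\begin{equation}\label{claim}
m_0+1+b\gamma\le m^* .
\end{equation}
If $\gamma=1$, the left side is at most $m(k,\ell)$. If $\gamma>1$ and $b\le r$, it equals $p(k,\ell)$ by the equality case of Proposition \ref{cat}.

Suppose that $\gamma>1$ and $b>r$. Then $n<2k-t+1$, so \eqref{standing} and \eqref{hyp} give $k>\ell$ and $n\ge k+\ell$. Also $f(r)>0$, so $c>t$ by Lemma \ref{mono}. Let $\nu\ge1$ be the number of $\ell$-sets meeting a given $k$-set in fewer than $t$ elements. For $h=r$ all these sets belong to $\cR^*$, and hence
\[
\frac br f(r)=\frac br\left(\frac ct\binom k{t-1}\binom rc-\nu\right)=\binom kt\binom{r-1}{c-1}-\frac br\nu .
\]
Counting the $\ell$-sets with at least $t$ elements in $[k]$ gives
\begin{equation}\label{m0}
m_0+\binom kt\binom{r-1}{c-1}=\binom n\ell-\nu .
\end{equation}
With $\theta=\nu/\binom n\ell$, we obtain
\[
m_0+1+b\gamma=\binom n\ell-\Big(1+\frac br\Big)(\nu-1)\le2+\binom n\ell(1-2\theta).
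\]
The number $\theta$ is also the proportion of $k$-sets meeting a given $\ell$-set in fewer than $t$ elements. As $n\ge2\ell-t+1$, this gives $p(\ell,k)\ge2+\binom nk\max\{0,1-2\theta\}$. Since $\binom nk\ge\binom n\ell$, \eqref{claim} follows.

\medskip\noindent\textbf{Case 1.} $k\le\ell$ or $n\le k+\ell$.

By \eqref{LL}, Lemma \ref{deep}(i), \eqref{Ebound} and \eqref{claim}, we have $\sigma(\cF)\le\sigma(\cE)\le m^*$.

\medskip\noindent\textbf{Case 2.} $k>\ell$ and $n>k+\ell$.

Put $W=\binom N{b-2}=\binom{r+b-2}r$ and $\Delta=m(\ell,k)-m(k,\ell)$. Lemmas \ref{deep}(ii) and \ref{gap} give $\Delta\ge0$ and
\begin{equation}\label{Fbound}
\sigma(\cF)\le\sigma(\cE)+\frac LW\,\Delta .
\end{equation}
The function $x\mapsto\binom{r+x}r-1$ is convex and vanishes at $0$. Therefore
\[
L\le\sum_{y\in Y}\left(\binom{r+|P_y|-1}r-1\right)\le\binom{r+e}r-1<W .
\]
If $f(h_i)\le0$ for all $i$, then \eqref{Ebound} gives $\sigma(\cE)\le m(k,\ell)$, and \eqref{Fbound} gives $\sigma(\cF)\le m(\ell,k)$.

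Otherwise, Lemma \ref{mono} shows that $c\ge3$ and that some $h_i\ge3$. Hence $e\le b-3$, $b>c\ge3$ and $r>\ell\ge4$. Lemma \ref{small} gives $L/W\le e/b$. By \eqref{Ebound} and \eqref{Fbound},
\[
\sigma(\cF)\le\frac{b-e}b\,(m_0+1+b\gamma)+\frac eb\,(m_0+1+b+\Delta).
\]
The first bracket is at most $m^*$ by \eqref{claim}, and the second is at most $m(\ell,k)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Theorem \ref{main} we may assume that $n<k+\ell$. If the maximum is not attained by Construction \ref{c1} or \ref{c2}, take $\cF$ as in Proposition \ref{reduce}. Then \eqref{LL}, Lemma \ref{deep}(i) and Proposition \ref{forest} give $\sigma(\cF)\le\sigma(\cE)\le\sigma(\cC)$ for a caterpillar $\cC$. Hence $(\cC,\cT(\cC))$ is optimal.
\end{proof}

\section{Concluding remarks}\label{s4}

If $\min\{k,\ell\}\le2t-1$, then $f(h)\le0$ for all $h\le\min\{b,r\}$ by Lemma \ref{mono}, and the same holds with $k$ and $\ell$ interchanged. Theorem \ref{all} and Proposition \ref{cat} then give
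\[
\ex(n,k,\ell,t)=\max\{m(k,\ell),m(\ell,k)\}\qquad\text{for all }n\ge k+\ell-t+1 .
\]

In the vector space theorem of \cite{LWY}, only the analogue of the simplex occurs for $t\ge2$. Sets behave differently. Fix $t\ge2$, let $k\to\infty$ with $k^2/n\to\lambda>0$, and let $X$ be a Poisson variable of mean $\lambda$. Theorem \ref{main} gives
\[
\ex(n,k,k,t)\Big/\binom nk\ \longrightarrow\ \max\big\{\Pr(X\ge t)^2,\ \Pr(X\ge t+1)\big\}.
\]
The two terms come from Constructions \ref{c1} and \ref{c2}. The first is larger for large $\lambda$, and the second for small $\lambda$.

The bound on $n$ in Theorem \ref{main} cannot be lowered in general. Take $(n,k,\ell,t)=(10,4,7,2)$, so that $n=k+\ell-1$. The complements of three disjoint triples form a $7$-uniform caterpillar of type $(3,3)$. It gives the sum $3+\binom{10}4-3\cdot7=192$. On the other hand, $m(7,4)=190$, $p(7,4)=0$, and $p(4,7),m(4,7)\le\binom{10}7+5=125$.

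Two questions remain. One is to give a closed form for the best type of caterpillar at the values of $n$ covered only by Theorem \ref{all}. The other is to list all optimal pairs, which we have not done. Further ones do exist: for $k=\ell=t+2$ and $n=k+3$, the pair $\cF=\cG=\binom{[k+2]}k$ is optimal.

\section{Some inequalities}\label{s5}

We use the elementary inequality
\begin{equation}\label{tp}
\binom ax\binom{a'}{x'}\le\binom a{x'}\binom{a'}x\qquad(0\le a\le a',\ x'\le x).
\end{equation}

\begin{lem}\label{mono}
Suppose that $f(h)>0$. Then $h>t$ and $c>t$. If moreover $h<r$, then $f(h+1)>0$ and
\[
\frac{f(h+1)+1}{h+1}\ge\frac{f(h)+1}h .
\]
\end{lem}
\begin{proof}
A set $G$ with $\omega(G)>0$ has exactly $c$ elements outside $B$, and more than $t$ of them lie in $D$. This gives the first assertion.

Now let $h<r$. Write $[n]\setminus B=\{d_1,\dots,d_r\}$, and take $D$ to be the initial segment of length $h$ or $h+1$. Every member of $\cR^*$ meets $D$, so symmetry within $D$ gives
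\[
\frac{f(h)}h=\sum_{G\in\cR^*,\ d_1\in G}\frac{\omega(G)}{|G\cap D|}.
\]
Group the terms by $j=|G\cap B|$ and $u=|G\cap D|$, where $\max\{0,\ell-r\}\le j\le t-1$. The number of choices for $G\setminus B$ is
\[
a_j(h,u)=\binom{h-1}{u-1}\binom{r-h}{\ell-j-u}.
\]
Classifying $G\setminus B$ by its $(t+1)$-st element $d_i$, we get
\begin{equation}\label{Aj}
A_j(h):=\sum_{u>t}a_j(h,u)=\sum_{i=t+1}^h\binom{i-2}{t-1}\binom{r-i}{\ell-j-t-1}>0 .
\end{equation}
We have $\omega(G)\le0$ whenever $u\le t$. Hence there are constants $\kappa_{j,u}\ge0$, independent of $h$, such that
\begin{equation}\label{factor}
\frac{f(h)}h=A_{t-1}(h)\left(\frac1t\binom k{t-1}-\sum_j\frac{A_j(h)}{A_{t-1}(h)}\,\psi_j(h)\right),
\end{equation}
where
\[
\psi_j(h)=\frac1{A_j(h)}\left(\binom kj\sum_{u>t}\frac{a_j(h,u)}u+\sum_{u\le t}\kappa_{j,u}\,a_j(h,u)\right).
\]

By \eqref{tp}, for $u<u'$ we have
\[
a_j(h+1,u)\,a_j(h,u')\le a_j(h+1,u')\,a_j(h,u).
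\]
So neither the weighted mean of $1/u$ over $u>t$, nor any ratio $a_j(h,u)/A_j(h)$ with $u\le t$, increases when $h$ is replaced by $h+1$. Thus $\psi_j(h+1)\le\psi_j(h)$. Since $\ell-j\ge c$, \eqref{tp} and \eqref{Aj} also give
\[
\frac{A_j(h+1)}{A_{t-1}(h+1)}\le\frac{A_j(h)}{A_{t-1}(h)} .
\]
Hence both factors in \eqref{factor} are positive at $h$, and neither decreases from $h$ to $h+1$.

At least one factor increases strictly. If the first does not, then $r-h\le c-t-1$ by \eqref{Aj}. Every $c$-subset of $[n]\setminus B$ then has more than $t$ elements among $d_1,\dots,d_h$. So $\psi_{t-1}$ is $\binom k{t-1}$ times the mean of $1/u$ over all these $c$-sets containing $d_1$. This mean strictly decreases, because some of them contain $d_{h+1}$. We conclude that $f(h+1)>0$ and
\[
\delta:=hf(h+1)-(h+1)f(h)>0 .
\]

The required inequality says that $\delta\ge1$, so it suffices to show that $\delta$ is an integer. Let $q(h)$ count the sets $G\in\cR^*$ with $d_1\in G$ and $|G\cap B|=t-1$. Then $f(h)=hq(h)/t-|\cR^*|$, so $\delta$ differs by an integer from
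\[
\frac{h(h+1)}t\,\big(q(h+1)-q(h)\big).
\]
A set counted by $q(h+1)-q(h)$ contains $d_1$ and $d_{h+1}$. For some $1\le u\le t$, it has exactly $u$ elements in $\{d_1,\dots,d_h\}$ and $t-u$ in $T^+$. For each $u$ the number of such sets is a multiple of $\binom tu\binom{h-1}{u-1}$. Finally,
\[
\frac ht\binom tu\binom{h-1}{u-1}=\binom{t-1}{u-1}\binom hu
\]
is an integer.
\end{proof}

\begin{lem}\label{gap}
If $k>\ell$ and $n>k+\ell$, then
\[
m(\ell,k)-m(k,\ell)\ge\max\left\{0,\ \binom N{b-2}-3\binom N{c-2}\right\}.
\]
\end{lem}
\begin{proof}
Denote the left side by $\Delta$, and put
\[
g=k-\ell,\quad a=n-k-\ell,\quad W=\binom N{b-2},\quad m_1=m(\ell,k)-\ell-1,\quad R=\binom nk\Big/\binom n\ell .
\]
Since $r=\ell+a$, we have
\[
R=\prod_{j=1}^a\frac{k+j}{\ell+j}\ge1+\frac{ga}r .
\]
Subtracting \eqref{m0} from $1/R$ times the same identity with $k$ and $\ell$ interchanged gives
\[
\frac{m_1}R-m_0=\binom kt\binom{r-1}{c-1}\frac g{r+g}\ge\frac{k(r-1)g}{r+g}\ge g .
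\]
Hence $\Delta=m_1-m_0-g\ge(1-1/R)m_1\ge0$.

Counting only the $k$-sets with at least $t+1$ elements in $[t+2]$ gives $m_1\ge W(1+(t+1)r/N)$. Put $u=\ell-t$ and $x=(t+1)g$. Since $N=k+u+a-1\le a(k+u)$, we obtain
\[
\frac{R\Delta}W\ge(R-1)\Big(1+\frac{(t+1)r}N\Big)\ge R-1+\frac x{k+u}.
\]
Let $\beta=\binom\ell{t+1}/\binom k{t+1}$, so that $\binom N{c-2}=\beta W/R$. It remains to prove that
\begin{equation}\label{beta}
3\beta\ge\frac{k+u-x}{k+u},
\end{equation}
and we may assume that $x<k+u$.

Let $X$ be the number of elements of $[g]$ in a uniformly random $(t+1)$-subset of $[k]$. Then $\Pr(X=0)=\beta$, $\Pr(X=1)=\beta x/u$ and $\mathbb EX=x/k$. The inequality $2-\mathbb EX\le2\Pr(X=0)+\Pr(X=1)$ gives
\[
\beta\ge\frac{u(2k-x)}{k(2u+x)} .
\]
We have $x\ge t+g=k-u$, and so
\[
\frac{2k-x}{k+u-x}=1+\frac{k-u}{k+u-x}\ge\frac{k+u}{2u}.
\]
Together with $2u+x\le k+3u$, this yields
\[
\beta\ge\frac{(k+u)(k+u-x)}{2k(k+3u)} .
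\]
Now \eqref{beta} follows from $3(k+u)^2\ge2k(k+3u)$.
\end{proof}

\begin{lem}\label{small}
If $b\ge4$, $r\ge5$ and $0\le e\le b-3$, then $\binom{r+e}r-1\le\frac eb\binom{r+b-2}r$.
\end{lem}
\begin{proof}
By convexity it suffices to treat $e=b-3$. For $b=4$ the assertion is $8r\le(r+1)(r+2)$, which holds for $r\ge5$. For $b\ge5$ we have $3(b-2)\le(b-3)r$, and hence
\[
\binom{r+b-3}r\Big/\binom{r+b-2}r=\frac{b-2}{r+b-2}\le\frac{b-3}b .\qedhere
\]
\end{proof}

\end{document}
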